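# Exact solution and critical exponents of queued quantum collision models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a queued quantum collision model, ancillas wait in line, and decohere, before interacting with a system. Fiusa and Landi introduced these models and found in simulations of a qubit that the stationary coherence is nonanalytic when the load $r$ reaches one. We determine this transition for all finite-dimensional models that forget their initial state and whose ancillas relax integrably fast. Near $r=1$, the shift of any Lipschitz observable from its overloaded value is a quantum amplitude times the classical probability of finding the system idle. The critical exponent is one when the interarrival times have finite variance, and it varies continuously for heavy-tailed arrivals or, in the qubit model, for slow dephasing. For Poisson arrivals and exponentially relaxing ancillas we solve for the stationary state at every load. For the qubit this gives the mean coherence of the M/D/1 model in closed form and shows that the variance vanishes at the transition.

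***Introduction.***—Collision models build an environment out of ancillas that meet a system one at a time [1]. Motivated by the controlled transport of neutral atoms [2], Fiusa and Landi [3] let the ancillas form a queue. Waiting degrades the ancillas, and idleness degrades the system. Their simulations of a qubit show an optimal load, a strong dependence on the service statistics, and a transition at the load where the queue becomes unstable. They obtained no stationary state below the transition and no critical exponents, and they listed analytical solutions as an open direction.

Several neighboring problems are understood. Long-time limits are known for products of independent random channels [4,5] and of ergodic ones [6]. They do not describe the approach to a point where the driving process ceases to have a stationary regime. Queue-channels [7] describe qubits that decohere while waiting, but have no quantum system that remembers earlier customers. For the classical queue, the near-critical regime is governed by the fluctuation theory of random walks [8–10].

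This Letter connects these subjects. Theorem 1 establishes the two phases. Theorem 2, the main result, reduces the critical behavior of the quantum model to that of one classical probability. Theorem 3 solves the model away from criticality. We then apply all three to the qubit of Ref. [3]. Complete proofs are in the Supplemental Material.

***Queueing theory.***—Ancilla $n$ interacts with the system for a time $S_n$, and the next ancilla arrives a time $T_n=\Theta_n/r$ after ancilla $n$ did. The sequences $(S_n)$ and $(\Theta_n)$ are independent of each other. Each is positive and iid with mean $1/\mu$, so the arrival rate is $\lambda=r\mu$.

We assume that $S$ or $\Theta$ has no atoms, and we consider loads with $P(S>T)>0$. The latter condition always holds near and above $r=1$, and at all loads for Poisson arrivals.

The waiting time $W_n$ of the ancilla and the preceding idle time $I_n$ of the system obey Lindley's recursion [8],

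$$W_{n+1}=(W_n+S_n-T_n)^+,\qquad I_{n+1}=(T_n-S_n-W_n)^+,\tag{1}$$

with $W_1=I_1=0$. A busy period begins whenever $W_n=0$. Let $\tau$ be the number of ancillas served in the first one, and define

$$N_n(r)=\sum_{k=1}^nP(W_k=0),\qquad p(r)=\lim_{n\to\infty}\frac{N_n(r)}{n}.\tag{2}$$

Thus $p(r)$ is the fraction of ancillas that find the system idle. At $r=1$, $\tau$ is finite but has infinite mean.

***Queued collisions and their two phases.***—System and ancillas are finite dimensional, and $\|\cdot\|$ is the trace norm. An ancilla that has waited for a time $w$ is in a state $\rho_A(w)$, which is continuous in $w$ and tends to a limit $\rho_A^\infty$. The idle channel $\mathcal E_S(t)$ is continuous in $t$, with $\mathcal E_S(0)=1$. The interaction channel $\mathcal E_{SA}(t)$ is any measurable family.

With $\Phi(t,A)\rho=\mathrm{Tr}_A\,\mathcal E_{SA}(t)[\rho\otimes A]$, the model of Ref. [3] is

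$$\xi_n=\mathcal E_S(I_n)\rho_{n-1},\qquad \rho_n=\Phi\big(S_n,\rho_A(W_n)\big)\,\xi_n .\tag{3}$$

Here $\xi_n$ and $\rho_n$ are the states of the system just before and just after collision $n$.

We compare this with the *saturated model*, which applies the iid channels $\Phi_n^\infty=\Phi(S_n,\rho_A^\infty)$ and is never idle. Let $\eta(\Psi)=\sup_{\rho\ne\rho'}\|\Psi\rho-\Psi\rho'\|/\|\rho-\rho'\|$. We use two hypotheses.

- **(M)** The saturated model forgets its initial state: $E\,\eta(\Phi_L^\infty\cdots\Phi_1^\infty)<1$ for some $L$.
- **(D)** The function $\delta(w)=\sup_{v\ge w}\|\rho_A(v)-\rho_A^\infty\|$ is integrable on $[0,\infty)$.

Any exponential relaxation satisfies (D). Under (M) the saturated model has a unique stationary law $\nu_\infty$ on density matrices. We write $\nu(f)$ for the mean of a function $f$ under a law $\nu$.

**Theorem 1.** *Under (M), the law of $\rho_n$ converges to a law $\nu_r$ that does not depend on $\rho_0$. For continuous $f$, the time average of $f(\rho_n)$ along one run converges in probability to $\nu_r(f)$. For $r\ge1$, $\nu_r=\nu_\infty$.*

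The overloaded phase is free of fluctuations exactly when the saturated channels almost surely share a fixed point.

***Critical behavior.***—An idle period does not reset the system, so the quantum state carries memory from one busy period to the next. The transition nevertheless has a product form.

**Theorem 2.** *Assume (M) and (D). At $r=1$, the states $\xi$ at the starts of successive busy periods form a Markov chain with a unique invariant law $\Pi$. For every Lipschitz function $f$, the limit*

$$\Lambda(f)=\lim_{m\to\infty}E_\Pi\sum_{k=1}^{\min(\tau,m)}\big[f(\rho_k)-\nu_\infty(f)\big],\tag{4}$$

*evaluated at $r=1$ with $\xi_1$ drawn from $\Pi$, exists and is finite. As $n\to\infty$ and $r\to1$, at any relative speed and from either side,*

$$\frac1n\sum_{k=1}^nEf(\rho_k)-\nu_\infty(f)=\big[\Lambda(f)+o(1)\big]\frac{N_n(r)}n .\tag{5}$$

*In particular, as $r\uparrow1$,*

$$\nu_r(f)-\nu_\infty(f)=\big[\Lambda(f)+o(1)\big]\,p(r).\tag{6}$$

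The channels enter only through $\Lambda(f)$, the excess of $f$ accumulated in one critical busy period. The function $f$ may be nonlinear, so the theorem covers coherence, purity and their moments. The queue needs no moment beyond the mean.

Every observable with $\Lambda(f)\neq0$ therefore has the same exponent $\beta$, defined by $p(r)=(1-r)^{\beta+o(1)}$. Three consequences follow.

*(i) Arrivals with finite variance.* If $E\Theta^2<\infty$, the mean idle period $\iota$ at $r=1$ is finite and

$$p(r)\sim\frac{1-r}{\mu\iota}.\tag{7}$$

Hence $\beta=1$ for every service distribution.

*(ii) Finite runs.* Suppose $v=\mathrm{Var}\,S+\mathrm{Var}\,\Theta<\infty$ and $(1-r)\sqrt n/(\mu\sqrt v)\to y\in\mathbb R$. Then $\sqrt n$ times the left side of Eq. (5) tends to $\Lambda(f)\sqrt v\,F(y)/\iota$, where

$$F(y)=\frac y2+\frac{e^{-y^2/2}}{\sqrt{2\pi}}+\Big(\frac y2+\frac1{2y}\Big)\,\mathrm{erf}\frac y{\sqrt2},\qquad F(0)=\sqrt{2/\pi}.\tag{8}$$

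A run of $n$ collisions thus rounds the transition over a window of width $n^{-1/2}$, with a universal shape.

*(iii) Heavy tails.* Suppose $t^\alpha P(S>t)\to c_+$ and $t^\alpha P(\Theta>t)\to c_-$, with $1<\alpha<2$ and $c_++c_->0$. Then

$$\beta=\frac{\alpha q}{\alpha-1},\qquad q=\frac12+\frac1{\pi\alpha}\arctan\Big(\frac{c_+-c_-}{c_++c_-}\tan\frac{\pi\alpha}2\Big).\tag{9}$$

At $r=1$, the time average relaxes as $n^{-q+o(1)}$. Heavy-tailed service alone leaves $\beta=1$. Heavy-tailed arrivals alone give $\beta=1/(\alpha-1)$, which takes every value above one.

The asymptotics of $p$ and $N_n$ used here belong to classical fluctuation theory; see Ref. [10] for finer results on ladder epochs at small drift. The new step is Theorem 2, which transfers them to the quantum state.

***Exact solution for Poisson arrivals.***—Let $T_n$ be exponential and $r<1$. Suppose that

$$\rho_A(w)=\rho_A^\infty+\sum_{j=1}^Je^{-\kappa_jw}A_j,\qquad \mathrm{Re}\,\kappa_j>0,\tag{10}$$

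with distinct $\kappa_j$. This covers relaxation under any diagonalizable Lindblad generator.

The averaged state obeys no closed equation, but its Laplace transform in the waiting time does. In the stationary regime put $Y(s)=E[e^{-sW_n}\xi_n]$ and $u=E[\rho_n;\,W_{n+1}=0]$. Define $\mathcal I=E\,\mathcal E_S(T)$, $\hat\Phi(s,A)=E[e^{-sS}\Phi(S,A)]$ and

$$K(s)=s-\lambda+\lambda\hat\Phi(s,\rho_A^\infty),\qquad V_j(s)=\lambda\hat\Phi(s,A_j),\qquad R(s)=\lambda+(s-\lambda)\mathcal I .$$

Then

$$K(s)Y(s)+\sum_jV_j(s)Y(s+\kappa_j)=R(s)u .\tag{11}$$

The trace of this equation is the Pollaczek–Khinchine formula,

$$Ee^{-sW}=\frac{(1-r)s}{k(s)},\qquad k(s)=s-\lambda+\lambda Ee^{-sS}.$$

**Theorem 3.** *Assume (M) and Eq. (10). With $s_i=s+\kappa_{j_1}+\dots+\kappa_{j_i}$, the series*

$$M(s)=\sum_{m\ge0}(-1)^m\!\!\sum_{j_1,\dots,j_m}\!\!K(s_0)^{-1}V_{j_1}(s_0)\cdots K(s_{m-1})^{-1}V_{j_m}(s_{m-1})\,K(s_m)^{-1}R(s_m)\tag{12}$$

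*converges to a meromorphic function with finitely many poles in $\mathrm{Re}\,s>0$. Exactly one matrix $u$ of trace $1-r$ makes $M(s)u$ free of poles there. For this matrix, $Y(s)=M(s)u$, and the mean stationary state is $E\rho=Y(0^+)+(1-\mathcal I)u$.*

The stationary state is thus fixed by a finite linear system. Applied to $m$ copies of the model driven by one queue, the theorem gives $E\rho^{\otimes m}$, and hence every polynomial moment.

Iterating shifted arguments and cancelling poles are established methods for classical modulated queues; see Ref. [11] and references therein. Here they are applied to channels, and we prove that the resulting conditions have a unique solution.

***Coherence under an XXZ interaction.***—The example of Ref. [3] couples two qubits through

$$H=g(\sigma_x\sigma_x+\sigma_y\sigma_y+\Delta\,\sigma_z\sigma_z),\qquad g\neq0 .$$

Every qubit dephases at all times under $\gamma(\sigma_z\rho\sigma_z-\rho)$, with $\gamma>0$, and ancillas arrive in $|+\rangle$. Put $\kappa=2\gamma$.

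Hypotheses (M) and (D) hold. The stationary state has the form $(1+x\sigma_x)/2$, with coherence $\mathcal C=|x|/2$, and

$$x_n=a(S_n)\,e^{-\kappa I_n}x_{n-1}+b(S_n)\,e^{-\kappa W_n},\tag{13}$$

$$a(t)=e^{-\kappa t}\cos(2gt)\cos(2g\Delta t),\qquad b(t)=e^{-\kappa t}\sin(2gt)\sin(2g\Delta t).\tag{14}$$

We assume that $b(S)$ is not almost surely zero, since otherwise no coherence is transferred. Then $\Lambda(\mathcal C^m)>0$ for every $m\geq1$, and Theorem 2 gives

$$E\,\mathcal C\sim\Lambda(\mathcal C)\,p(r),\qquad \mathrm{Var}\,\mathcal C\sim\Lambda(\mathcal C^2)\,p(r).\tag{15}$$

For both the M/D/1 and M/M/1 queues, the mean and the variance therefore vanish linearly at $r=1$. Ref. [3] read its M/D/1 variance data as tending to a divergence. The quantity that diverges is the ratio $\mathrm{Var}\,\mathcal C/(E\,\mathcal C)^2$.

For Poisson arrivals the solution is a finite expression. Let $A(s)=E[a(S)e^{-sS}]$ and $B(s)=E[b(S)e^{-sS}]$, and let $z>0$ solve $z=\lambda[1-A(z)]$. For any service distribution,

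$$Ex=\frac{\kappa(1-r)}{1-A(0)}\left[\frac{B(0)}{k(\kappa)}-\frac{A(0)B(z)}{k(z+\kappa)}\right].\tag{16}$$

A finite recursion gives all the higher moments of $x$.

In the M/D/1 model, $a$ and $b$ are constants, and $x$ never changes sign, even when $a<0$. Consequently, for all parameters and all $r<1$,

$$E\,\mathcal C=\mathcal C_*\,\kappa(1-r)\left[\frac1{k(\kappa)}-\frac{1-z/\lambda}{k(z+\kappa)}\right],\qquad \mathcal C_*=\frac{|b|}{2(1-a)}.\tag{17}$$

Here $k(s)=s-\lambda+\lambda e^{-s/\mu}$ and $z=\lambda+\mu\,\mathcal W(-are^{-r})$, where $\mathcal W$ is the principal Lambert function. This is the quantity simulated in Figs. 2(a,c) of Ref. [3]. The factor $|b|$ produces sharp zeros at $g\Delta\in(\pi\mu/2)\mathbb Z$, at every load.

For $0<a<1$, expanding in $\kappa$ at fixed $a$ and $r$ gives

$$\frac{E\,\mathcal C}{\mathcal C_*}=1-\frac\kappa\mu\left[\frac r{2(1-r)}+\frac{a}{1-a}\,\frac{1-r}r\right]+O(\kappa^2).\tag{18}$$

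The two terms are the losses from waiting and from idleness. Their sum is smallest at $r/(1-r)=\sqrt{2a/(1-a)}$.

Weak dephasing also explains why the M/D/1 variance can look divergent. Let $\gamma\to0$ with $\zeta=(1-r)\mu/\gamma$ fixed, assuming $|a|<1$ in the limit. Then $\mathcal C/\mathcal C_*$ converges in law to the density $\zeta t^{\zeta-1}$ on $[0,1]$, and

$$\mathrm{Var}\,\mathcal C\to\mathcal C_*^2\,\frac{\zeta}{(\zeta+1)^2(\zeta+2)} .\tag{19}$$

This is a peak of finite height at $1-r=\frac{\sqrt5-1}2\,\gamma/\mu$, very close to the transition.

Finally, hypothesis (D) cannot be dropped. Replace the factor $e^{-\kappa W_n}$ in Eq. (13) by $\chi(W_n)$, where $\chi(w)\asymp(1+w)^{-\theta}$ and $\asymp$ means equality up to bounded factors. Ohmic dephasing at zero temperature has this form [12]. For any queue with finite variances,

$$E\,\mathcal C^m\asymp(1-r)^{\min(1,\,m\theta)},\qquad m\ge1,\ m\theta\ne1.\tag{20}$$

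For $\theta<1$ the exponent of the mean coherence is $\theta$. Together with Eq. (9), this shows that every positive exponent occurs.

***Conclusions.***—Under hypotheses (M) and (D), the transition of a queued collision model is continuous. Its exponents and finite-time rounding are set by the queue, while the quantum dynamics supplies one amplitude per observable. Slow decoherence breaks this universality. With Poisson arrivals the stationary problem is exactly solvable.

The results assume independent arrival and service times, service in order of arrival, and no back-action on the queue. For random service times we have closed forms for the moments of $x$, but not for $E|x|$, whose critical behavior is nevertheless given by Eq. (15). Priority rules and services ended by quantum jumps, both proposed in Ref. [3], remain open.

---

# Supplemental Material

Throughout, $Z_m=\sum_{j\le m}(S_j-T_j)$ and $Z_0=0$. Then $\tau=\min\{m\ge1:Z_m\le0\}$, and $W_\ell=Z_{\ell-1}$ on $\{\tau\ge\ell\}$. Different loads are realized with the same $S_j$ and $\Theta_j$.

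## I. Loss of memory and the two phases

The coefficient $\eta$ is at most one and is submultiplicative. Also $\|\Psi X\|\le\eta(\Psi)\|X\|$ for traceless Hermitian $X$. For every matrix $X$,

$$\big\|\Phi(t,\rho_A(w))X-\Phi(t,\rho_A^\infty)X\big\|\le\delta(w)\|X\|.\tag{S1}$$

**Independent channels.** We recall the standard argument for iterated random contractions [13]. Take iid channels, let $\eta_n$ be the mean of $\eta$ for a product of $n$ of them, and suppose $\eta_L<1$. Then $\eta_n\le\eta_L^{\lfloor n/L\rfloor}$, so $\sum_n\eta_n<\infty$.

The images of the state space under backward products are nested and shrink to a point. The law $\nu$ of that point is the unique invariant law, and the chain converges to it from any initial state.

If $P$ is the transition operator, then $\mathrm{Lip}(P^nf)\le\eta_n\mathrm{Lip}(f)$. Hence $h=\sum_{n\ge0}[P^nf-\nu(f)]$ is Lipschitz and solves the Poisson equation

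$$h-Ph=f-\nu(f).\tag{S2}$$

From now on, $P$, $\eta_n$ and $h$ refer to the saturated model.

**Busy periods contract.** Put $\Psi_n=\mathcal E_S(I_{n+1})\Phi(S_n,\rho_A(W_n))$, so that $\xi_{n+1}=\Psi_n\xi_n$. By (M), there is a $c>0$ such that $\eta(\Phi_L^\infty\cdots\Phi_1^\infty)\le1-2c$ with positive probability. Choose $w_0>0$ with $L\delta(w_0)\le c$, and $t_0$ with $P(T\le t_0)>0$.

Since $P(S>T)>0$, a busy period reaches a waiting time above $w_0+Lt_0$ with positive probability. With positive probability, the next $L$ interarrival times are then at most $t_0$, and the next $L$ service times give the contraction above.

These $L$ steps contain no idle time and have waits above $w_0$. By Eq. (S1), their product has $\eta\le1-c$.

At $r=1$, the channels $\Psi_\tau\cdots\Psi_1$ of successive busy periods are therefore iid with mean $\eta$ below one. This proves that $\Pi$ exists and is unique.

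**Proof of Theorem 1 for $r<1$.** The queue has a stationary ergodic version indexed by $n\in\mathbb Z$, with $P(W_n=0)>0$ [14]. In this version, contracting blocks occur infinitely often in both time directions. So $\xi_n^*=\lim_{m\to-\infty}\Psi_{n-1}\cdots\Psi_m\rho$ exists, is independent of $\rho$, and is stationary and ergodic jointly with the queue.

A queue with any initial waiting time merges with the stationary one when the larger of the two waiting times reaches zero. After that both use the same channels, so $\|\xi_n-\xi_n^*\|\to0$ almost surely, and likewise for $\rho_n$. Convergence in law follows, jointly with $W_n$. The ergodic theorem gives the time averages.

**Proof of Theorem 1 for $r\ge1$.** The wait $W_n$ has the law of $\max_{m<n}Z_m$, so it tends to infinity in probability. Let $\tilde\rho_n=\Phi_n^\infty\cdots\Phi_1^\infty\rho_0$. Then

$$\rho_n-\tilde\rho_n=\sum_{j\le n}\Phi_n^\infty\cdots\Phi_{j+1}^\infty\big(\rho_j-\Phi_j^\infty\rho_{j-1}\big).$$

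The bracket is independent of $S_{j+1},\dots,S_n$. Its norm is at most $\delta(W_j)+2\cdot\mathbf 1_{W_j=0}$, because $I_j>0$ forces $W_j=0$. Thus

$$E\|\rho_n-\tilde\rho_n\|\le\sum_{j\le n}\eta_{n-j}\,E\big[\delta(W_j)+2\cdot\mathbf 1_{W_j=0}\big]\to0 .$$

The claims follow from the corresponding ones for $\tilde\rho_n$. ∎

## II. Busy periods near the critical load

We first show that a long busy period spends little time at small waiting times, uniformly in the load.

**Lemma.** *There is a $c>0$ such that, for all $r$ near one and every interval $\mathcal J$ of length $c$,*

$$\sum_{\ell\ge1}P(W_\ell\in\mathcal J,\ \tau\ge\ell)\le1/c .\tag{S3}$$

*If $G\ge0$ is bounded, nonincreasing and integrable on $[0,\infty)$, then*

$$\lim_{m\to\infty}\ \limsup_{r\to1}\ \sum_{\ell>m}E[G(W_\ell);\,\tau\ge\ell]=0 .\tag{S4}$$

*Proof.* Reversing the order of the increments (duality [9]) gives

$$E[G(W_\ell);\,\tau\ge\ell]=E\big[G(Z_{\ell-1});\ Z_{\ell-1}>Z_i\text{ for all }0\le i<\ell-1\big]$$

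for any bounded $G$. Both sums therefore run over the strict records of the walk.

Choose $c$ with $P(S-T>c)\ge c$ for all $r$ near one. After each record in $\mathcal J$, the next step passes above $\mathcal J$ with probability at least $c$, and then no further record lies in $\mathcal J$. This proves Eq. (S3). The same bound holds for records from any fixed time onward, conditionally on the past.

Records above a height $x$ contribute at most $c^{-1}\sum_{i\ge0}G(x+ic)$ to the sum in Eq. (S4). Records at height at most $x$ and time at least $m$ contribute at most

$$G(0)\,c^{-1}(1+x/c)\,P\Big(\max_{i\le m}Z_i\le x\Big).$$

As $r\to1$, the upper limit of this probability is at most its value at $r=1$. That value tends to zero as $m\to\infty$, because the critical walk is unbounded above. Now let $x\to\infty$. ∎

**Proof of Theorem 2.**

*Step 1: localization at small waiting times.* With $h$ from Eq. (S2), define

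$$D_k=h(\rho_k)-h(\Phi_k^\infty\xi_k)+Ph(\xi_{k+1})-Ph(\rho_k).$$

Equation (S1) bounds the first difference. The second vanishes unless an idle period follows. Hence

$$|D_k|\le\mathrm{Lip}(h)\big[\delta(W_k)+2\cdot\mathbf 1_{W_{k+1}=0}\big].\tag{S5}$$

Let $\mathcal F_{k-1}$ be generated by $\xi_1$ and by $(S_j,T_j)_{j<k}$. It determines $\xi_k$ and is independent of $S_k$. So $E[h(\Phi_k^\infty\xi_k)\mid\mathcal F_{k-1}]=Ph(\xi_k)$, and Eq. (S2) gives

$$E[D_k\mid\mathcal F_{k-1}]=E\big[f(\rho_k)-\nu_\infty(f)+Ph(\xi_{k+1})-Ph(\xi_k)\,\big|\,\mathcal F_{k-1}\big].\tag{S6}$$

Summing over $k$ yields

$$\sum_{k\le n}\big[Ef(\rho_k)-\nu_\infty(f)\big]=\sum_{k\le n}ED_k+O(1),$$

with an error bounded uniformly in $n$ and $r$.

*Step 2: decomposition into busy periods.* Let $d_{r,\ell}(\xi)=E[D_\ell;\,\tau\ge\ell]$ for a busy period started in the state $\xi$. Sorting each $k$ by the start $i$ of its busy period gives

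$$\sum_{k\le n}ED_k=\sum_{i\le n}\ \sum_{\ell\le n-i+1}E\big[d_{r,\ell}(\xi_i);\,W_i=0\big].\tag{S7}$$

At $r=1$, almost surely no $Z_m$ with $m\ge1$ equals zero. Hence $\tau$, which is finite at $r=1$, is almost surely constant in a random neighborhood of $r=1$. The waiting and idle times are continuous in $r$, and so are the channels $\Psi_\ell$.

By bounded convergence, $d_{r,\ell}\to d_{1,\ell}$ uniformly in $\xi$ as $r\to1$. The function $d_{1,\ell}$ is continuous. Moreover $P(\tau>m)$ converges to its critical value, which vanishes as $m\to\infty$.

Put $\epsilon_m(r)=\sum_{\ell>m}\sup_\xi|d_{r,\ell}(\xi)|$. Equations (S4) and (S5), with $G=\delta$, now give

$$\lim_{m\to\infty}\limsup_{r\to1}\epsilon_m(r)=0 .\tag{S8}$$

*Step 3: the state at the start of a busy period.* For fixed $m$, $N_m(r)\to N_m(1)$ as $r\to1$, and $N_m(1)$ is unbounded in $m$. Since $N_n$ increases with $n$, it follows that $N_n(r)\to\infty$ in the joint limit.

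For continuous $\varphi$, define

$$\Pi_{n,r}(\varphi)=\frac1{N_n(r)}\sum_{i\le n}E[\varphi(\xi_i);\,W_i=0],\qquad Q_r\varphi(\xi)=E_\xi[\varphi(\xi_{\tau+1});\,\tau<\infty].$$

Each $\Pi_{n,r}$ is a probability law on the compact state space. Applying $Q_r$ replaces the starting state of each busy period by that of the next one. The sum therefore telescopes, and

$$|\Pi_{n,r}(Q_r\varphi)-\Pi_{n,r}(\varphi)|\le2\sup|\varphi|/N_n(r).$$

As in Step 2, $Q_r\varphi$ converges uniformly to the continuous function $Q_1\varphi$. Every weak limit point of $\Pi_{n,r}$ is thus invariant under $Q_1$. By the uniqueness shown in Sec. I, $\Pi_{n,r}\to\Pi$.

*Step 4: the limit.* Fix $m$. For $\ell\le m$, the sum over $i$ in Eq. (S7) omits fewer than $m$ of the indices $i\le n$. Hence

$$\frac1{N_n(r)}\sum_{k\le n}ED_k=\sum_{\ell\le m}\Pi_{n,r}(d_{r,\ell})+O\Big(\frac{m^2}{N_n(r)}\Big)+O\big(\epsilon_m(r)\big).$$

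Take the joint limit, and then let $m\to\infty$. By Eq. (S8), the result is the absolutely convergent series $\sum_\ell\Pi(d_{1,\ell})$.

To identify it, note that $\{\tau\ge\ell\}\in\mathcal F_{\ell-1}$. With $\tau_m=\min(\tau,m)$, Eq. (S6) gives

$$\sum_{\ell\le m}\Pi(d_{1,\ell})=E_\Pi\sum_{k\le\tau_m}\big[f(\rho_k)-\nu_\infty(f)\big]+E_\Pi\big[Ph(\xi_{\tau_m+1})-Ph(\xi_1)\big].$$

The last term tends to zero, because $\xi_{\tau+1}$ and $\xi_1$ both have law $\Pi$. This proves Eqs. (4) and (5). Taking $n\to\infty$ first and using Theorem 1 gives Eq. (6). ∎

## III. Critical exponents

**Finite variance.** Repeat Steps 2 and 4 with $I_{k+1}$ in place of $D_k$. No quantum state is involved. For $r\ge1/2$,

$$E[I_{\ell+1};\,\tau\ge\ell]\le E[G(W_\ell);\,\tau\ge\ell],\qquad G(w)=E(2\Theta-w)^+ .$$

This $G$ is integrable when $E\Theta^2<\infty$, so the Lemma applies. Each term converges as $r\to1$ by dominated convergence.

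Since $\sum_{k\le n}I_{k+1}=\max_{m\le n}(-Z_m)$, we obtain

$$E\max_{m\le n}(-Z_m)=N_n(r)\,[\iota+o(1)],\qquad \iota=E\,I_{\tau+1}\big|_{r=1}\in(0,\infty).\tag{S9}$$

For fixed $r<1$, the left side is asymptotic to $n(1-r)/(r\mu)$. This proves Eq. (7).

In the regime (ii), Donsker's theorem shows that $\max_{m\le n}(-Z_m)/\sqrt{vn}$ converges in law to $\max_{t\le1}(B_t+yt)$, with $B$ a standard Brownian motion. Doob's $L^2$ inequality gives convergence of the means. The limiting mean is

$$\int_0^1t^{-1}E(B_t+yt)^+\,dt=F(y).$$

Equations (5) and (S9) then prove (ii).

**Heavy tails.** At $r=1$, $Z_n/n^{1/\alpha}$ converges to a strictly stable variable. That variable is positive with the probability $q$ of Eq. (9), by Zolotarev's formula [15]. We use the identities of Spitzer and Sparre Andersen [9]:

$$-\ln p(r)=\sum_{n\ge1}\frac{P(Z_n>0)}n,\qquad \sum_{n\ge0}t^nP(W_{n+1}=0)=\exp\sum_{n\ge1}\frac{t^n}nP(Z_n\le0).\tag{S10}$$

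Let $\varepsilon=1/r-1$ and $n_*=\varepsilon^{-\alpha/(\alpha-1)}$. Fix a small $\vartheta>0$ and split the first sum into three ranges.

- For $n\le n_*^{1-\vartheta}$, the difference between $Z_n$ and its critical value is $\varepsilon\sum_{j\le n}\Theta_j$. Its mean is at most $\varepsilon^\vartheta n^{1/\alpha}/\mu$. So $P(Z_n>0)\to q$ as $n\to\infty$ and $\varepsilon\to0$ within this range, which contributes $[(1-\vartheta)q+o(1)]\ln n_*$.
- The range $n_*^{1-\vartheta}<n<n_*^{1+\vartheta}$ contributes at most $2\vartheta\ln n_*+O(1)$.
- For $1<\alpha'<\alpha$, the inequality $E|Z_n-EZ_n|^{\alpha'}\le2nE|Z_1-EZ_1|^{\alpha'}$ [16] gives $P(Z_n>0)\le Cn^{1-\alpha'}\varepsilon^{-\alpha'}$. The range $n\ge n_*^{1+\vartheta}$ then contributes $O\big(\varepsilon^{-\alpha'}n_*^{(1+\vartheta)(1-\alpha')}\big)$, which vanishes for $\alpha'$ close to $\alpha$.

Letting $\vartheta\to0$ gives $p(r)=n_*^{-q+o(1)}$, which is Eq. (9).

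At $r=1$, the second expression in Eq. (S10) is regularly varying in $1/(1-t)$ with index $1-q$. Karamata's Tauberian theorem [9] gives $N_n(1)=n^{1-q+o(1)}$, which completes (iii).

## IV. Solution of the matrix equation

**Derivation of Eq. (11).** Let $X(s)=E[e^{-s(W_n+S_n)}\rho_n]$. By Eqs. (3) and (10),

$$X(s)=\hat\Phi(s,\rho_A^\infty)Y(s)+\sum_j\hat\Phi(s,A_j)Y(s+\kappa_j).\tag{S11}$$

Condition on $W_n+S_n=w$. The event $T_n<w$ contributes $\lambda(e^{-sw}-e^{-\lambda w})/(\lambda-s)$ to the mean of $e^{-sW_{n+1}}$. Otherwise, with probability $e^{-\lambda w}$, the system is idle for an exponential time of rate $\lambda$. Stationarity therefore gives

$$Y(s)=\lambda\,\frac{X(s)-X(\lambda)}{\lambda-s}+\mathcal I\,X(\lambda),\qquad X(\lambda)=u .\tag{S12}$$

Equivalently, $(s-\lambda)Y(s)+\lambda X(s)=R(s)u$, which is Eq. (11). We have $\mathrm{Tr}\,u=P(W=0)=1-r$. Setting $s=0$ gives $E\rho=X(0)=Y(0)+(1-\mathcal I)u$.

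**The kernel.** For $\mathrm{Re}\,s\ge0$, the map $\hat\Phi(s,\rho_A^\infty)$ has norm at most one. So $K(s)$ is invertible whenever $|s-\lambda|>\lambda$, which includes the imaginary axis except for $s=0$.

Since $\mathrm{Tr}[K(s)\,\cdot\,]=k(s)\mathrm{Tr}[\,\cdot\,]$, the traceless matrices form an invariant subspace. On this subspace $K(0)$ is also invertible, because (M) implies that the powers of $\hat\Phi(0,\rho_A^\infty)$ tend to zero there. The determinant of the restriction thus has finitely many zeros in $\mathrm{Re}\,s>0$.

The remaining factor $k(s)$ has no zeros in $\mathrm{Re}\,s>0$, since $|k(s)-s|\le r|s|$.

**Convergence and existence.** The $\kappa_j$ lie in a proper sector of the right half-plane. Hence $|s_i|\ge c(|s|+i)$ for some $c>0$ and all $\mathrm{Re}\,s\ge0$. The $V_j$ are bounded, $R$ grows linearly, and $\|K(s)^{-1}\|\le1/(|s|-2\lambda)$ for $|s|>2\lambda$.

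The terms of Eq. (12) therefore decay like $C^m/m!$, locally uniformly away from poles. The same bounds give $M(s)=\mathcal I+O(1/|s|)$ at infinity.

A pole requires some $s_i$ to be a zero of $\det K$. Since $\mathrm{Re}\,s_i$ grows linearly in $i$, there are finitely many poles.

The true $Y$ is bounded and analytic in the half-plane. Iterating Eq. (11) leaves a remainder that vanishes by the same estimates. So $Y=Mu$, and $Mu$ has no poles.

**Uniqueness.** Let $u$ now be the difference of two admissible matrices. Then $u$ is traceless and $Y=Mu$ has no poles. We must show that $u=0$.

The matrices $A_j$ are traceless, and $\mathrm{Tr}[R(s)u]=s\,\mathrm{Tr}\,u=0$. So $Y$ is traceless. It solves Eq. (11), and that equation extends it continuously to the imaginary axis.

Thus $Y-\mathcal Iu$ is bounded and $O(1/|s|)$. By the Paley–Wiener theorem, it is the Laplace transform of an $L^2$ function on $(0,\infty)$. By the Cauchy–Schwarz inequality, each $Y(s+\kappa_j)$ is then the transform of a finite measure.

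On the imaginary axis, Eq. (11) reads

$$\Big[1-\frac{\lambda\hat\Phi(s,\rho_A^\infty)}{\lambda-s}\Big]Y(s)=\mathcal Iu+\frac{\lambda u-\sum_jV_j(s)Y(s+\kappa_j)}{s-\lambda}.$$

The right side is the Fourier transform of a finite measure. The bracket on the left is the identity plus the Fourier transform of an integrable function, and it is everywhere invertible on traceless matrices.

Wiener's lemma, applied to its determinant, shows that the inverse has the same form. Hence the $L^2$ function is integrable, and $Y$ is the Laplace transform of a finite matrix-valued measure on $[0,\infty)$ with zero total trace.

Define $X$ by Eq. (S11). Equation (11) at $s=\lambda$ gives $u=X(\lambda)$, so Eq. (S12) holds. The measure is therefore invariant under one averaged step of the dynamics.

Write it as a linear combination of four positive matrix-valued measures. Up to normalization, each equals $E[\xi_1;\,W_1\in dw]$ for some random initial condition. By Sec. I, each evolves weakly to its total trace times the stationary measure. An invariant measure of zero total trace must thus vanish. So $Y=0$ and $u=X(\lambda)=0$. ∎

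**Copies.** The state $\rho_A(w)^{\otimes m}$ again has the form (10). In finite dimension, a channel $\Psi$ lies within $C\eta(\Psi)$ of a constant channel in the diamond norm. Hence $\eta(\Psi^{\otimes m})\le C_m\eta(\Psi)$, and $m$ copies of the model satisfy (M) with a larger $L$.

## V. The XXZ model

**Reduction.** The three terms of $H$ commute. The operators $\sigma_x^S$, $\sigma_x^A$, $\sigma_z^S\sigma_y^A$ and $\sigma_y^S\sigma_z^A$ span a space that is invariant under the Heisenberg evolution, and dephasing acts on this space as $-\kappa$. With $\phi=2gt$,

$$e^{\kappa t}\sigma_x^S(t)=\cos\phi\cos(\Delta\phi)\,\sigma_x^S+\sin\phi\sin(\Delta\phi)\,\sigma_x^A+\sin\phi\cos(\Delta\phi)\,\sigma_z^S\sigma_y^A-\cos\phi\sin(\Delta\phi)\,\sigma_y^S\sigma_z^A .$$

The ancilla has Bloch vector $(e^{-\kappa W},0,0)$, so Eqs. (13) and (14) follow.

For a maximally mixed ancilla, the channel multiplies the Bloch vector by $\mathrm{diag}\big(a,a,(1+\omega)/2\big)$. Here $\omega(t)$ is the relaxation factor of $\sigma_z^S-\sigma_z^A$, while $\sigma_z^S+\sigma_z^A$ is conserved. It obeys

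$$\ddot\omega+2\kappa\dot\omega+16g^2\omega=0,\qquad \omega(0)=1,\quad\dot\omega(0)=0 .$$

For $t>0$ both $|a|$ and $|\omega|$ are below one, so (M) holds with $L=1$. The law $\nu_\infty$ is concentrated on the maximally mixed state.

Symmetry under $\sigma_x\otimes\sigma_x$ keeps the Bloch vector on the $x$ axis once it is there. By Theorem 1, the stationary state lies on that axis.

**Two-sided bound.** Write $\|\cdot\|_m$ for the $L^m$ norm of a random variable, and let $\chi(w)$ be the coherence factor of a waiting ancilla. The time $S_n$ is independent of $(x_{n-1},I_n,W_n)$. Minkowski's inequality applied to Eq. (13) in stationarity gives

$$\frac{\|b(S)\|_m\,\|\chi(W)\|_m}{1+\|a(S)\|_m}\le\|x\|_m\le\frac{\|b(S)\|_m\,\|\chi(W)\|_m}{1-\|a(S)\|_m}.\tag{S13}$$

Since $E\chi(W)^m\ge\chi(0)^mp(r)$, Eq. (6) yields $\Lambda(\mathcal C^m)>0$ for exponential dephasing. Equation (15) follows, because $(E\,\mathcal C)^2=O(p^2)$.

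**Slow dephasing.** By the regenerative cycle formula [8], the stationary law of $W$ is $p(r)\sum_\ell P(W_\ell\in\cdot\,,\ \tau\ge\ell)$. Equation (S3) therefore gives probability at most $p/c$ to each interval of length $c$. Splitting at $W=1/p$,

$$E\chi(W)^m\le Cp\sum_{0\le i\le1/p}(1+i)^{-m\theta}+Cp^{m\theta}=O\big(p^{\min(1,m\theta)}\big),\qquad m\theta\ne1 .$$

For the lower bound, the atom at $W=0$ contributes a term of order $p$. Kingman's bound $EW\le\mathrm{Var}(S-T)/[2E(T-S)]$ [8] and Markov's inequality show that $W\le C/(1-r)$ with probability at least $1/2$. This contributes a term of order $(1-r)^{m\theta}$. Equations (7) and (S13) now give Eq. (20).

**All moments for Poisson arrivals.** Define

$$Y_m(s)=E\big[e^{-sW_n}(e^{-\kappa I_n}x_{n-1})^m\big],\qquad A_{j,l}(s)=E\big[a(S)^jb(S)^le^{-sS}\big],$$

so that $Y_0(s)=(1-r)s/k(s)$. The binomial expansion of Eq. (13) gives $E[e^{-s(W_n+S_n)}x_n^m]=A_{m,0}(s)Y_m(s)+G_m(s)$, where

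$$G_m(s)=\sum_{j<m}\binom mjA_{j,m-j}(s)\,Y_j\big(s+(m-j)\kappa\big).$$

The derivation of Eq. (S12) applies with $\mathcal I$ replaced by $\lambda/(\lambda+m\kappa)$. For a constant $c_m$, it gives

$$\big[s-\lambda+\lambda A_{m,0}(s)\big]Y_m(s)=(s+m\kappa)\,c_m-\lambda G_m(s).\tag{S14}$$

The bracket is negative at $s=0$ and positive for large $s$, so it has a root $z_m>0$. Since $Y_m(z_m)$ is finite, $c_m=\lambda G_m(z_m)/(z_m+m\kappa)$. This determines $Y_m$ from $Y_0,\dots,Y_{m-1}$. Setting $s=0$ yields

$$Ex^m=\frac1{1-A_{m,0}(0)}\left[G_m(0)-A_{m,0}(0)\,\frac{m\kappa\,G_m(z_m)}{z_m+m\kappa}\right].\tag{S15}$$

The case $m=1$ is Eq. (16). Because $|x|\le1$, these moments determine the stationary law.

**Deterministic service.** Start from $x_0=0$, and put $\chi_n=e^{-\kappa W_n}$. If $a\ge0$, then clearly $x_n/b\ge0$ for all $n$.

If $a<0$, we claim that $0\le x_n/b\le\chi_n$. This holds for $n=1$. Assuming it for $n-1$, Eq. (13) gives

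$$\chi_n\ \ge\ x_n/b\ \ge\ \chi_n-|a|\chi_{n-1}\ \ge\ 0 .$$

The last step uses $W_n\le W_{n-1}+1/\mu$ and $|a|\le e^{-\kappa/\mu}$.

In both cases $E\,\mathcal C=|Ex|/2$. The root equation is $ae^{-z/\mu}=1-z/\lambda$, whose positive solution is the stated Lambert expression. Substituting it into Eq. (16) gives Eq. (17).

Equation (18) follows from

$$k(z)=\lambda(1-a)e^{-z/\mu},\qquad k(\kappa)=(1-r)\kappa+\frac{r\kappa^2}{2\mu}+O(\kappa^3).$$

**The variance peak.** Put $x_*=b/(1-a)$ and $e_n=x_n-x_*\chi_n$. Equation (13) becomes

$$e_n=ae^{-\kappa I_n}e_{n-1}+ax_*\big(e^{-\kappa I_n}\chi_{n-1}-\chi_n\big).$$

By Eq. (1), $W_n-I_n-W_{n-1}=S_{n-1}-T_{n-1}$. The bracket is therefore at most $\kappa|S_{n-1}-T_{n-1}|$ in absolute value. In stationarity,

$$E|e_n|\le\frac{\kappa|x_*|\,E|S-T|}{1-|a|},$$

which tends to zero with $\gamma$.

At fixed $\zeta=(1-r)\mu/\gamma$, the expansion of $k$ gives

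$$E\chi_n^m=\frac{(1-r)\,m\kappa}{k(m\kappa)}\to\frac{\zeta}{\zeta+m}.$$

These are the moments of the density $\zeta t^{\zeta-1}$ on $[0,1]$, which proves Eq. (19). Its right side is maximal when $\zeta^2+\zeta=1$.
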